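\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\hR}{\widehat{\mathbb{R}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The Least Dilatation of Automorphic Mappings]{The Least Dilatation of Automorphic Quasimeromorphic Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be the largest order of an elliptic element of a Kleinian group $G$ acting on $\Hy^3$. We prove that, once $q$ exceeds an absolute constant, the least inner dilatation and the least outer dilatation of a non-constant $G$-automorphic quasimeromorphic mapping both exist and are exactly $q$. In every dimension we construct automorphic mappings whose dilatation is bounded in terms of the dimension and the orders of the subgroups that fix a geodesic.
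\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a Kleinian group, that is, a discrete group of orientation-preserving isometries of $\Hy^n$, $n\ge3$. We ask how small the inner dilatation $K_I(f)$ and the outer dilatation $K_O(f)$ of a non-constant quasimeromorphic mapping $f:\Hy^n\to\hR^n=\R^n\cup\{\infty\}$ can be when $f$ is $G$-automorphic:
\begin{equation}
f\circ\gamma=f\qquad\text{for all }\gamma\in G .
\end{equation}
Let $m(G)$ be the supremum of the orders of the subgroups of $G$ that fix some geodesic pointwise. For $n=3$ this is the supremum of the orders of the elliptic elements, or $1$ if there are none. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $q_0$ with the following property. Let $G$ be a Kleinian group acting on $\Hy^3$, with $q=m(G)<\infty$.
\begin{enumerate}
\item[(a)] Every non-constant $G$-automorphic quasimeromorphic mapping $f$ satisfies $K_I(f)\ge q$ and $K_O(f)\ge q$.
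\item[(b)] There are such mappings $f_I,f_O$ with
\[K_I(f_I)\le\max\{q,q_0\},\qquad K_O(f_O)\le\max\{q,q_0\}.\]
\end{enumerate}
In particular, if $q\ge q_0$, the minima of $K_I$ and of $K_O$ are attained and both equal $q$.
\end{thm}

The group need not be finitely generated, and nothing is assumed about the geometry of $\Hy^3/G$. In arbitrary dimension we prove a uniform bound.

\begin{thm}\label{high}
Let $G$ be a Kleinian group acting on $\Hy^n$, $n\ge3$. Every non-constant $G$-automorphic quasimeromorphic mapping has $K_I\ge m(G)$. If $m(G)<\infty$, there is one whose dilatations are bounded by a constant depending only on $n$ and $m(G)$.
\end{thm}

The existence problem goes back to Martio and Srebro \cite{ms1}, who solved it for groups of finite covolume \cite{ms2}. Tukia \cite{tu} treated torsion-free groups and Peltonen \cite{pe} oriented Riemannian manifolds. Srebro \cite{sr} showed that elliptic elements of unbounded order with non-degenerate fixed sets are an obstruction. Saucan proved existence when the orders of the elliptic elements are bounded, first for $n=3$ \cite[Theorem 1.1]{s1} and then for all $n$ \cite{s2}; see also \cite{s3} for the resulting qualitative criterion. By Burnside's theorem on linear groups of bounded exponent, his hypothesis implies $m(G)<\infty$, so Theorem \ref{high} contains his theorem. These works do not determine the least dilatation.\footnote{The last sentence of the preprint version of \cite{s2} says that the dilatation depends only on $n$. By Theorem \ref{high} it must depend on the torsion as well.}

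Our lower bound for $K_I$ is not new: it follows from Martio's estimate in terms of the local index \cite{ma}. The new parts of Theorem \ref{main} are the lower bound for $K_O$ and the two extremal constructions. The closest earlier extremal result concerns homeomorphisms of a convex dihedral wedge of angle $\alpha$ onto a half-space. Gehring and V\"ais\"al\"a \cite{gv} showed that the least $K_I$ is $\pi/\alpha$, and left the least $K_O$ undetermined. That problem was studied under additional hypotheses by Taari \cite{ta} and by Hag and N\"a\"at\"anen \cite{hn}, and the value $\pi/\alpha$ was claimed by Sy\v cev \cite{sy}. Our argument needs no injectivity. It also gives this value (Remark \ref{wedge}), for which we claim no priority.

The usual tool for constructing automorphic mappings is Alexander's trick \cite{al}, which sends the simplices of a fat triangulation to a fixed simplex or to its complement. It loses an unspecified factor in the dilatation, so we cannot use it near the axes of high order. The idea of the proof is to cover each such axis by a chain of spindles. On each spindle we write down a mapping whose inner (or outer) dilatation is at most $q$, and whose dilatations drop to an absolute constant near the boundary. A relative form of Alexander's trick then extends this mapping to the rest of $\Hy^3$.

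We do not compute $q_0$. Some restriction on $q$ is needed, since by Liouville's theorem a non-trivial torsion-free group has no non-constant automorphic mapping of dilatation $1$. The mappings $f_I$ and $f_O$ are different, and we do not determine the least value of $\max\{K_I,K_O\}$, nor the best constant in Theorem \ref{high}.

Section 2 collects what we need about elliptic transformations and Alexander's trick. In Section 3 we build invariant fat triangulations and prove the extension result. Section 4 constructs $f_I$ and $f_O$, Section 5 proves the lower bounds, and Section 6 treats higher dimensions. The Appendix proves a sharp inequality for closed curves.

\section{Preliminaries}

\subsection{Dilatations}
A continuous mapping $f$ of an oriented Riemannian $n$-manifold into $\hR^n$ is \emph{quasimeromorphic} if, in local coordinates, it belongs to $W^{1,n}_{\rm loc}$ and $|Df|^n\le KJ_f$ a.e., for some constant $K$. The least such $K$ is $K_O(f)$. The least $K$ for which $J_f\le K\,l(Df)^n$ a.e., where $l$ is the smallest singular value, is $K_I(f)$. We put $K(f)=\max\{K_I(f),K_O(f)\}$. These quantities are conformally invariant and submultiplicative, and each of $K_I,K_O$ is at most the $(n-1)$-st power of the other. Non-constant quasimeromorphic mappings have discrete fibres. See \cite{ri} for these facts.

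In cylindrical coordinates on $\R^3$, the \emph{winding map} of order $k$ is $w_k(r,\theta,z)=(r,k\theta,z)$.

\subsection{Elliptic Transformations}
In this subsection $n=3$. The \emph{order} of an elliptic axis is the order of its pointwise stabilizer. We call an axis \emph{high} if its order is at least $7$.

\begin{lem}\label{collar}
There is an absolute constant $\delta_0>0$ such that distinct high axes are at distance at least $\delta_0$. Any other axis at distance less than $\delta_0/2$ from a high axis $A$ has order two and meets $A$ perpendicularly.
\end{lem}

\begin{proof}
If two axes are at distance less than $\delta_0$, the rotations about them move some point by at most $2\delta_0$. For small $\delta_0$ they generate an elementary group, by the Margulis lemma. By the classification of elementary groups, such a group has at most one high axis (see \cite{rat}). Consequently an element that fixes a point at distance less than $\delta_0/2$ from $A$ preserves $A$. This gives the second assertion.
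\end{proof}

The points where a high axis meets other axes will be called \emph{dihedral}. Away from the high axes, the quotient can be smoothed at a bounded cost.

\begin{lem}\label{smooth}
Let $\Omega\subset\Hy^3$ be open, $G$-invariant and disjoint from the high axes. Then $\Omega/G$ can be made an oriented Riemannian manifold so that the projection is locally Lipschitz, is sense-preserving with absolutely bounded dilatations, and is a local diffeomorphism off the axes. Near a point lying on exactly one axis, of order $k$, the map $w_k\circ S$ induces a smooth chart whenever $S$ is a sense-preserving M\"obius map taking that axis into the $z$-axis and that point into $\R^3$.
\end{lem}

\begin{proof}
Use the evident charts at points with trivial stabilizer, and the charts $w_k\circ S$ along the axes. The latter are compatible: for each M\"obius map $S$ preserving the $z$-axis there is a M\"obius map $S'$ with $w_k\circ S=S'\circ w_k$.

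At a point where axes meet, use the ball model centred there. The stabilizer $\Gamma\subset SO(3)$ belongs to one of finitely many conjugacy classes. Near a pole of order $k$, take $(\varphi,\theta)\mapsto(\varphi,k\theta)$, in geodesic polar coordinates, as a chart of $S^2/\Gamma$. This makes $S^2/\Gamma$ a smooth oriented sphere. So we can fix an invariant map $g_\Gamma:S^2\to S^2$ that induces a sense-preserving diffeomorphism $S^2/\Gamma\to S^2$ and has the above form near every pole. The chart $x\mapsto|x|g_\Gamma(x/|x|)$ is compatible with the previous ones.

Each point thus has a chart, defined on a small ball about the centre of a ball model, whose singular values with respect to the hyperbolic metric lie between absolute positive constants. Combine the Euclidean metrics of these charts by a partition of unity.
\end{proof}

\subsection{Alexander's Trick}
Call a simplex $\Delta\subset\R^n$ \emph{$\Lambda$-fat} if its diameter is at most $\Lambda$ times its inradius. Take its incentre as origin, let $\mu$ be its Minkowski functional, and put $R_\Delta(y)=y/\mu(y)^2$. This map is conjugate to the inversion in the unit sphere by the bi-Lipschitz map $y\mapsto\mu(y)y/|y|$. Hence it is a sense-reversing, chordally Lipschitz homeomorphism of $\hR^n$ that fixes $\partial\Delta$ pointwise and has dilatations at most $C(n,\Lambda)$.

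\begin{lem}\label{alex}
Let an oriented Riemannian $n$-manifold $M$ be tiled by a locally finite family of closed $n$-cells with boundaries of measure zero, and let $F:M\to\R^n$ be locally Lipschitz. Suppose that on each cell $F$ has dilatations at most $K$, and is either sense-preserving or a sense-reversing homeomorphism onto a $\Lambda$-fat simplex $\Delta$. Replace $F$ by $R_\Delta\circ F$ on the cells of the second kind. The resulting map $f$ is locally Lipschitz and quasimeromorphic, with $K(f)\le C(n,K,\Lambda)$. If $F$ and the tiling are invariant under a group of orientation-preserving isometries, so is $f$.
\end{lem}

\begin{proof}
We have $f=F$ on the boundary of every cell. So $f$ is continuous, hence locally Lipschitz in the chordal metric. The other assertions hold cell by cell.
\end{proof}

\section{Constructing Triangulations and Extending Mappings}

\subsection{Invariant Fat Triangulations}
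Let a group $G$ of isometries act properly discontinuously on a Riemannian $n$-manifold $M$ without boundary, with all stabilizers of order at most $m$. A \emph{gauge} is a positive, $G$-invariant, $\frac1{100}$-Lipschitz function $h$ on $M$. Any invariant function $h_0$ that is locally bounded away from zero dominates a gauge, namely $\inf_y\,(h_0(y)+d(\cdot,y)/100)$. Given a gauge, the \emph{$x$-chart} is $y\mapsto\exp_x(h(x)y)$. In this chart we measure lengths in units of $h(x)$, and write $\hat p$ for the coordinates of a point $p$.

\begin{prop}\label{tri}
There is $L=L(n,m)$ with the following property. For every $\eta>0$ there is an invariant function $h_0$, locally bounded away from zero, such that every gauge $h\le h_0$ yields an equivariant triangulation $\Phi:|D|\to M$, smooth on closed simplices, satisfying:
\begin{enumerate}
\item[(i)] the vertices of a simplex lie in distinct orbits, and each vertex has at most $L$ neighbours;
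\item[(ii)] in the chart at any vertex of an $n$-simplex $\sigma$, the metric is $\eta$-close to the Euclidean one on $B(0,20)$, the vertices of $\sigma$ span a simplex of diameter at most $1$ and inradius at least $1/L$, and $\Phi|_\sigma$ is $\eta$-close in $C^1$ to the affine map onto that simplex.
\end{enumerate}
\end{prop}

The proof adapts to group actions three ideas from mesh generation: perturbing the weights of a Delaunay complex \cite{cdeft}, protecting singular strata by balls \cite{cdr}, and the stability of Delaunay complexes on manifolds \cite{bdg}.

\begin{proof}
Constants depend only on $n$ and $m$, except for a small $\varepsilon>0$, which is chosen last and also depends on $\eta$. Choose $h_0$ so that the following holds whenever $h\le h_0$. The $x$-chart embeds $B(0,100)$, its metric is $\varepsilon$-close to the Euclidean one in $C^5$, and all $\gamma$ with $d(x,\gamma x)\le h(x)$ lie in a single stabilizer. On $B(0,20)$, squared distances, changes of chart and Riemannian centres of mass \cite{ka} are then $C\varepsilon$-close in $C^1$ to their Euclidean counterparts.

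\emph{Step 1: the sites.} For $1\le j\le m$ put $r_j=100^{-j}h$ and
\[M_j=\{p: d(p,\gamma p)\ge8r_j(p)\text{ whenever }\gamma p\ne p\}.\]
Given $x$, fewer than $m$ non-zero numbers $d(x,\gamma x)$ are at most $h(x)$. So one of the $m$ disjoint intervals $(r_j(x)/10,10r_j(x)]$ contains none of them. For this $j$ the set $H=\{\gamma:d(x,\gamma x)\le r_j(x)/10\}$ is a subgroup, by the triangle inequality. The centre of mass $p$ of $Hx$ is fixed by $H$ and lies within $r_j(x)/10$ of $x$. Hence $p\in M_j$.

Let $P_j\subset M_j$ be a maximal invariant set with $d(p,p')\ge r_j(p)/10$ for all distinct $p,p'\in P_j$. The \emph{sites} are the elements of the disjoint union of the $P_j$, and we put $r_p=r_j(p)$ for $p\in P_j$. By maximality the balls $B(p,r_p/2)$ cover $M$. Also $r_p\ge ch(p)$ with $c=100^{-m}$, and every ball $B(x,20h(x))$ contains at most $N=N(n,m)$ sites.

\emph{Step 2: the weights.} We shall choose invariant weights $\omega_p\in[r_p^2,2r_p^2]$ and put $u_p=d(\cdot,p)^2-\omega_p$. Call a sequence in $\R^n$ \emph{$t$-independent} if each term is at distance at least $t$ from the affine hull of its predecessors. Fix $t>0$ with $7t(n+1)N^{n+1}<c^2$.

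Enumerate the orbits of sites and treat them in turn. For a representative $p$, work in the $p$-chart. Consider a $(t/4)$-independent sequence $p_0,\dots,p_{k-1}$ of already weighted sites in the unit ball whose affine hull passes within $t$ of $\hat p=0$. Then $|\sum a_i\hat p_i|\le t$ for some $a_i$ with $\sum a_i=1$ and $\sum|a_i|\le A=A(n,t)$. For small $\varepsilon$, the function $u_p-\sum a_iu_{p_i}$ oscillates by at most $5t$ on the unit ball. Excluding an interval of length $7t$ of values of $\omega_p$ therefore ensures that
\begin{equation}\label{gap}
\max_i|u_p-u_{p_i}|\ge t/A\quad\text{on the unit ball.}
\end{equation}
There are at most $(n+1)N^{n+1}$ sequences, so one value of $\omega_p$ works for all of them.

Put $\delta=\min\{t/(2A),c^2/2\}$ and
\[S(x)=\{p:u_p(x)\le\min_{p'}u_{p'}(x)+\delta h(x)^2\}.\]
Since the balls $B(p,r_p/2)$ cover $M$, every $p\in S(x)$ has $u_p(x)<0$. Thus $d(x,p)<\sqrt2\,r_p<h(x)/50$, and the sites in $S(x)$ lie in distinct orbits. Listed in the order of their orbits, they are $(t/2)$-independent in the $x$-chart. Indeed, the first one for which this failed would violate \eqref{gap} at $x$.

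\emph{Step 3: the complex.} A \emph{witness} for a set of sites is a point at which all of them minimize $p\mapsto u_p$. Let $D$ be the complex of the sets that have a witness. It satisfies (i).

Fix an $x$-chart. For the sites in $B(0,20)$ put $\bar u_p(y)=|y-\hat p|^2-\omega_p/h(x)^2$. We claim that a set with a witness $y\in B(0,5)$ for one of the families $u,\bar u$ has a witness within $C\varepsilon$ of $y$ for the other. The set is contained in $S(y)$. Fix $p_0\in S(y)$. By Step 2 the affine map $\bar\Psi=(\bar u_p-\bar u_{p_0})_{p\in S(y)\setminus\{p_0\}}$ has a right inverse of bounded norm, and the corresponding map $\Psi$ for $u$ is $C\varepsilon$-close to it in $C^1$. So either of the equations $\bar\Psi(y')=\Psi(y)$ and $\Psi(y')=\bar\Psi(y)$ can be solved with $|y'-y|\le C\varepsilon$. No site outside $S(y)$ is minimal at $y'$, because $C\varepsilon\ll\delta$. This proves the claim.

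The convex hulls of the sets of minimizers of $\bar u$ form a polyhedral subdivision of the convex hull of the sites: they are the projections of the lower faces of the convex hull of the points $(\hat p,\bar u_p(0))$. This subdivision covers $B(0,3)$. If a cell with witness $y$ contains $z\in B(0,3)$, then $|y-z|<1$. To see this, note that $|y-z|^2\le\min_p\bar u_p(y)+10^{-3}$ by convexity. If $|y-z|\ge1$, a site within $1/50$ of the point of $[z,y]$ at distance $1$ from $z$ would have $\bar u_p(y)\le|y-z|^2-0.9$, a contradiction.

By the claim, the cells meeting $B(0,3)$ are thus exactly those Euclidean simplices spanned by members of $D$ that meet $B(0,3)$. They are uniformly fat by Step 2. Let $\bar\Phi$ denote this affine realization of part of $D$.

Define $\Phi(\sum t_pp)$ to be the centre of mass of the points $p$ with masses $t_p$. On $B(0,3)$ the map $\Phi\circ\bar\Phi^{-1}$ is continuous, piecewise smooth and $C\varepsilon$-close to the identity in $C^1$. Hence it is injective and its image contains $B(0,2)$. Every $\Phi$-preimage of a point of $B(0,2)$ lies in $\bar\Phi^{-1}(B(0,3))$. As $x$ was arbitrary, $\Phi$ is a homeomorphism. It is equivariant and satisfies (ii).
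\end{proof}

By (i), an element of $G$ that preserves a simplex fixes it pointwise. So fixed sets are subcomplexes.

\subsection{Extending Mappings}
The constant in the next result does not depend on the manifold or on the set from which we extend. For related extension theorems for branched covers see \cite{be,pw}.

\begin{prop}\label{ext}
Let $X$ be an oriented Riemannian $n$-manifold, and let $V\subset U\subset X$ with $V$ closed and $U$ open. Let $f_0:U\to\R^n$ be a smooth sense-preserving local diffeomorphism with $K(f_0)\le K$. Then there is a locally Lipschitz quasimeromorphic $f:X\to\hR^n$, constant on no open set, with $f=f_0$ near $V$ and $K(f)\le C(n,K)$.
\end{prop}

\begin{proof}
Choose a closed neighbourhood $W\subset U$ of $V$, and a smooth $F_0:X\to\R^n$ equal to $f_0$ near $W$. After a conformal change of metric, $|DF_0|\le1$ on $X$ and $|DF_0|\ge1/2$ on $W$. Then $l(DF_0)\ge1/(2K)$ on $W$. Let $\chi:X\to[0,1]$ be smooth, equal to $1$ near $V$, and supported in the interior of $W$.

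Apply Proposition \ref{tri} with the trivial group and a small $\eta=\eta(n,K)$. Take the gauge so small that each ball $B(x,10h(x))$ has three properties: $h(x)|D\chi|\le1$ on it, the derivative of $F_0/h(x)$ in the $x$-chart oscillates by at most $\eta$ on it, and it lies in $W$ if it meets $\operatorname{supp}\chi$.

Put $y_p=F_0(p)$ if $p$ is a vertex of a simplex meeting $\operatorname{supp}\chi$. Treat the other vertices one at a time. Choose $y_p\in B(F_0(p),h(p))$ so that, for each $n$-simplex containing $p$, it is at distance at least $c(n)h(p)$ from the affine hull of the values already assigned to the other vertices. This is possible because only boundedly many thin slabs must be avoided.

Let $F_1$ be the simplexwise affine map with these vertex values. The values at the vertices of the first kind in any one simplex are $c(n,K)h$-independent, since $F_0$ is nearly affine and non-degenerate there. Hence $F_1$ maps every $n$-simplex onto a $C(n,K)$-fat simplex, with dilatations at most $C(n,K)$.

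Put $F=\chi F_0+(1-\chi)F_1$. On a simplex meeting $\operatorname{supp}\chi$ we have $|F_1-F_0|\le C\eta h$ and $|DF_1-DF_0|\le C\eta$, so $|DF-DF_0|\le C\eta$. There $F$ is sense-preserving with bounded dilatations. On all other simplices $F=F_1$. Lemma \ref{alex} gives $f$.
\end{proof}

\section{The Extremal Mappings}

In this section $n=3$, and $C$ denotes absolute constants. We treat $K_I$ and $K_O$ together, writing $K_*$ for the one under consideration.

\subsection{The Model Mapping}
Fix $p\ge7$. Let $\varphi$ be the angle from the positive $z$-axis and $\theta$ the longitude, and put
\[s=p(\pi/2-\varphi),\qquad\Theta=p\theta .\]
We regard $s$ as a function on $\R^3\setminus\{0\}$. Let $D_p$ be the group generated by the rotation $\theta\mapsto\theta+2\pi/p$ and the half-turn $\iota:(s,\theta)\mapsto(-s,-\theta)$. Set
\[(b,\beta)=(2,2)\ \text{ for }K_I,\qquad(b,\beta)=(1,p)\ \text{ for }K_O.\]

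We define a $D_p$-invariant Lipschitz map $g:S^2\to S^2$. On the cap $s\ge2$ let $g(\varphi,\theta)=(b\varphi,p\theta)$, and on the cap $s\le-2$ define $g$ by invariance.

For the band $|s|\le2$, note that the quotient of $[-2,2]\times\R/2\pi\mathbb Z$ by $(s,\Theta)\mapsto(-s,-\Theta)$ is a disc. Give it the charts provided by the planar winding map of order two at the two fixed points. Fix, independently of $p$, an invariant map $\psi(s,\Theta)$ that induces a diffeomorphism of this disc onto $\{|w|\le2\}\subset\mathbb C$ and equals $se^{i\Theta}$ near $s=2$. Put
\[\Pi(Re^{i\Theta})=(\sin(\kappa R)e^{i\Theta},-\cos(\kappa R)),\qquad2\kappa=\pi-b(\pi/2-2/p),\]
and let $g=\Pi\circ\psi$ on the band. The definitions agree at $|s|=2$. Since $2\kappa\le\pi/2+2/7$, the singular values of $\Pi$ are comparable to $\kappa$. Those of $g$ on the band are therefore comparable to $p\kappa$, and hence to $\beta$, with absolute constants.

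We make one small adjustment. At each pole of order two, the centred coordinates $(s,\Theta)/p$ agree to first order with geodesic normal coordinates. Precompose $g$ with a $D_p$-equivariant diffeomorphism, $C^1$-close to the identity and supported near these poles, that converts the second system into the first. Near each such pole, $g$ is now the winding map of order two in geodesic polar coordinates, followed by a diffeomorphism.

Define $P:\hR^3\to\hR^3$ by $P(x)=|x|^\beta g(x/|x|)$.

\begin{lem}\label{model}
The map $P$ is $D_p$-invariant, chordally Lipschitz and sense-preserving. It commutes with the inversion in the unit sphere, and $K_*(P)\le\max\{p,C\}$. On $\{|s|<2\}$ its dilatations are at most $C$. There it is a smooth local diffeomorphism except along the axes of order two, near which it is the winding map of order two about that axis followed by a local diffeomorphism.
\end{lem}

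\begin{proof}
Up to the factor $|x|^{\beta-1}$, the singular values of $DP$ are $\beta$ and those of $Dg$. This settles the band. On the upper cap they are $\beta$, $b$ and $p\sin(b\varphi)/\sin\varphi$. In the first case these equal $2,2,2p\cos\varphi$, where $p\cos\varphi\ge p\sin(2/p)>1$, so the inner dilatation is $p\cos\varphi\le p$. In the second case they equal $p,1,p$, so the outer dilatation is $p$. The remaining assertions follow from the construction.
\end{proof}

\subsection{Geometric Neighbourhoods}

\begin{prop}\label{nbhd}
Let $q=m(G)<\infty$. There are invariant sets $Z\subset U\subset\Hy^3$, with $U$ open and $Z$ closed and containing all high axes, and an invariant locally Lipschitz sense-preserving map $f_0:U\to\hR^3$, such that:
\begin{enumerate}
\item[(i)] $K_*(f_0)\le\max\{q,C\}$;
\item[(ii)] for the structure that Lemma \ref{smooth} puts on $(\Hy^3\setminus Z)/G$, the map $f_0$ induces a smooth local diffeomorphism $(U\setminus Z)/G\to\R^3$ with dilatations at most $C$.
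\end{enumerate}
\end{prop}

\begin{proof}
All choices are made for one object in each $G$-orbit and transported by $G$. By Lemma \ref{collar} it suffices to work in the $\delta_0/2$-tube about one high axis $A$, of order $p\le q$.

\emph{Step 1: subdividing the axis.} The stabilizer of $A$ acts on $A$ as a discrete group of isometries of a line, and the fixed points of its reflections are the dihedral points. Choose an invariant set of equally spaced points of $A$, called \emph{tips}, that contains the dihedral points. Take the spacing $d$ smaller than a small absolute multiple of $\min\{\delta_0,1\}$. Label the tips alternately \emph{even} and \emph{odd}, and label the intervals between them \emph{narrow} or \emph{wide}. We require the labels to be invariant, two narrow intervals to meet at each dihedral tip, and a narrow and a wide interval to meet at every other tip.

This can always be done. If there are at least two dihedral points, put an odd number of intervals between consecutive ones. If there is just one, alternate the labels away from it. If there is none, alternate along $A$, using an even number of intervals per period when there are translations.

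\emph{Step 2: the spindles.} For each interval $E$, choose a sense-preserving M\"obius map $T_E$ sending its even end to $0$, its odd end to $\infty$ and its midpoint to $(0,0,1)$. The stabilizer of $E$ is the rotation group of $A$, so $P\circ T_E$ is invariant under it. Put
\[N_E(t)=\{x:s(T_Ex)>t\}.\]
This is a spindle, obtained by rotating a circular arc that meets $A$ at the ends of $E$ at the angle $\pi/2-t/p$. We use the spindle $N_E(1.9)$ if $E$ is narrow and $N_E(-1.1)$ if $E$ is wide. On it we put $f_0=P\circ T_E$.

Adjacent spindles are disjoint, because their angles add up to less than $\pi$. Each spindle lies within $0.7d$ of the midpoint of its interval, so non-adjacent ones are disjoint too. A narrow spindle lies in the open ball with diameter $E$. It follows that no spindle meets an axis of order two.

\emph{Step 3: the tips.} Let $v$ be a tip. If $v$ is not dihedral, put $T_v=T_E$ for the adjacent wide interval $E$. If $v$ is dihedral, let $T_v$ be a sense-preserving M\"obius map that conjugates the stabilizer of $v$ to $D_p$ and sends $v$ to $0$ or $\infty$ according to its parity. Since $P$ commutes with inversion, we may describe only the case $T_v(v)=0$. We use $x=T_v(\cdot)$ as coordinate.

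The two intervals at $v$ have the same length, so the two maps $T_E$ have derivatives of the same norm at $v$. After rescaling $T_v$ in the dihedral case, the transition $S=T_E\circ T_v^{-1}$ has an isometric derivative at $0$ for both intervals.

On a side of the plane $s=0$ that contains a wide interval, put $f_0=P$. Now consider a side containing a narrow interval $E$. Applying $\iota$, we may assume that it is the side $s\ge0$. Then $S$ commutes with the rotations $R_\tau$ about the $z$-axis. Composing $T_E$ with a rotation in $D_p$, which changes neither $P\circ T_E$ nor the spindle, we may assume that $DS(0)=R_\tau$ with $|\tau|\le\pi/p$. Let $\chi=\chi(s(x))$ be a fixed smooth cutoff, equal to $0$ for $s\le1.2$ and to $1$ for $s\ge1.8$. On this side put
\[f_0=P\circ T,\qquad T(x)=R_{\chi\tau}\big((1-\chi)x+\chi R_{-\tau}S(x)\big).\]
Thus $T$ is the identity for $s\le1.2$ and equals $S$ for $s\ge1.8$. We have $|\nabla\chi|\le Cp/|x|$ and $R_{-\tau}S(x)=x+O(|x|^2)$. As $x\to0$, therefore,
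\[s(T(x))=s(x)+o(1),\qquad DT(x)=R_{\chi\tau}\big(\mathrm{Id}+\tau\,(e_3\times x)\otimes\nabla\chi\big)+o(1).\]
Since $e_3\times x$ is orthogonal to $\nabla\chi$, the last bracket is a shear, and its norm is at most $C$.

We use this definition on a small ball $B_v$ about $v$, of radius less than $d/10$. If $B_v$ is small enough, $T$ has dilatations at most $C$ there and maps the zone $1.2\le s\le1.8$ into $\{1<s<2\}$. Also, the definition then agrees with Step 2 on the two spindles. The map $T$ commutes with rotations. At a dihedral tip we define $f_0$ on the second side by invariance under $\iota$, which is consistent because $f_0=P$ near $s=0$. So $f_0$ is invariant under the stabilizer of $v$.

\emph{Step 4: verification.} Let $U$ be the union of the spindles and the balls $B_v$. Let $Z$ be the union of the closures of $N_E(2)$ for narrow $E$ and of $N_E(0)$ for wide $E$. These closures form a locally finite family in $U$, and they cover the high axes.

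At each point of $U$ other than a tip, either $f_0$ is $P$ composed with a M\"obius map, or it is $P\circ T$ with $T(x)$ in the band $|s|<2$ and $T$ of bounded dilatation. Lemma \ref{model} gives (i).

At a point of $U\setminus Z$, the argument of $P$ lies in $\R^3\setminus\{0\}$ and has $|s|<2$. It can lie on an axis of order two of $D_p$ only if the point belongs to $B_v$ for a dihedral tip $v$. In that case $f_0=P\circ T_v$ nearby, and the point lies on an axis of order two of $G$. These are the only points of $U\setminus Z$ with non-trivial stabilizer. Lemmas \ref{model} and \ref{smooth} now give (ii).
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}
Take $Z,U,f_0$ from Proposition \ref{nbhd}; they are empty if there are no high axes. Choose an invariant closed neighbourhood $V\subset U$ of $Z$. Apply Proposition \ref{ext} to the manifold $X=(\Hy^3\setminus Z)/G$ of Lemma \ref{smooth}, the sets $(V\setminus Z)/G\subset(U\setminus Z)/G$, and the map induced by $f_0$. The lift of the extension to $\Hy^3\setminus Z$ has dilatations at most $C$ and equals $f_0$ on $V\setminus Z$. Together with $f_0|_V$ it defines a non-constant, automorphic, locally Lipschitz mapping $f:\Hy^3\to\hR^3$. It is quasimeromorphic with $K_*(f)\le\max\{q,C\}$, and we take $q_0\ge C$. \qed

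\section{Lower Bounds}

\subsection{The Inner Dilatation}\label{inner}
Let $n\ge3$, and let $f$ be non-constant, quasimeromorphic and $G$-automorphic. We use Martio's estimate (\cite{ma}, \cite[Theorem III.4.7]{ri}). If $f(x)\ne\infty$ and $i(x,f)$ is the local index, then
\[|f(y)-f(x)|=O(|y-x|^\mu)\ \text{ as }y\to x,\qquad\mu=\big(i(x,f)/K_I(f)\big)^{1/(n-1)}.\]
Suppose that $H\subset G$ fixes a geodesic pointwise. Generic $H$-orbits have $|H|$ points, so $i(x,f)\ge|H|$ along the geodesic. If $K_I(f)<|H|$, then $f$ has derivative zero at every point of a segment of it. So $f$ is constant on that segment, contradicting discreteness. Hence $K_I(f)\ge m(G)$.

\subsection{The Outer Dilatation}
We use Morrey's method of turning an isoperimetric inequality into a decay estimate for the energy, applied to thin tubes. Write $\av{\cdot}$ for the mean over $\R/2\pi\mathbb Z$. The next lemma is proved in the Appendix.

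\begin{lem}\label{curve}
Let $u\in W^{1,3}(\R/2\pi\mathbb Z;\R^3)$ have mean zero. Suppose that $|u'|\le\lambda$ and $|v|\le\lambda$, where $\lambda\in L^3$ and $v$ is a measurable $\R^3$-valued function. Then
\[\tfrac16\av{\det(u,u',\av v)}+\tfrac13\av{\det(u,u',v)}\le\tfrac12\av{\lambda^3}.\]
\end{lem}

\begin{prop}\label{outer}
Let $q\ge1$ be real, and let $Q=\{r<1,\ |z|<1\}$ in cylindrical coordinates $(r,\Theta,z)$. Let $F\in W^{1,3}(Q;\R^3)$ be continuous, and non-constant on $\{r=0,\ |z|\le1/2\}$. Suppose that $\lambda\in L^3(Q)$ satisfies, a.e.,
\[|F_r|\le\lambda,\qquad|F_z|\le\lambda,\qquad|F_\Theta|\le r\lambda/q,\qquad\lambda^3\le KqJ_F .\]
Then $K\ge q$.
\end{prop}

\begin{proof}
Here constants may depend on all the data, but not on $t$. Put
\[e(t,z)=\int_{r<t}\lambda^3\,r\,dr\,d\Theta,\qquad e_t=\partial e/\partial t=2\pi t\av{\lambda(t,\cdot,z)^3}.\]
For a.e.\ $t$, the restriction of $F$ to $\{r=t\}$ is in $W^{1,3}$. Write it as $c(z)+u(\Theta,z)$ with $\av u=0$, so that $c'=\av{F_z}$. On $\{r<t\}$ define
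\[\tilde F=c+(r/t)u.\]
Integrating in $r$ gives, for a.e.\ $z$,
\begin{align*}
\int_{r<t}J_{\tilde F}\,r\,dr\,d\Theta
&=2\pi\big\langle\tfrac12\det(u,u_\Theta,c')+\tfrac13\det(u,u_\Theta,u_z)\big\rangle\\
&=2\pi\big\langle\tfrac16\det(u,u_\Theta,c')+\tfrac13\det(u,u_\Theta,F_z)\big\rangle
\le\frac{t}{2q^2}\,e_t ,
\end{align*}
by Lemma \ref{curve} applied to $qu/t$ and $v=F_z$. The integral of $|D\tilde F|^3$ over the same disc is at most $Cte_t$.

Let $\zeta:(-1,1)\to[0,1]$ be Lipschitz, compactly supported and equal to $1$ on $[-\frac12,\frac12]$. Put $\psi(z)=\zeta(z)^9$. Since $F-\tilde F$ vanishes on $\{r=t\}$, integration by parts gives
\begin{align*}
\Big|\int_{r<t}\psi\,(J_F-J_{\tilde F})\Big|
&\le C\int_{r<t}|\psi'|\,|F-\tilde F|\,(|DF|+|D\tilde F|)^2\\
&\le Ct\int|\psi'|\,(e+te_t)\,dz .
\end{align*}
The last step uses the H\"older and Poincar\'e inequalities on each disc. Distinguishing the cases $\zeta\ge\sqrt t$ and $\zeta<\sqrt t$, we get $|\psi'|\le C(t^{-1/2}\psi+t^4)$.

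The functions $E(t)=\int\psi e\,dz$ and $E_0(t)=\int e\,dz$ are bounded, increasing and absolutely continuous. Combining the above with $\lambda^3\le KqJ_F$ yields, for a.e.\ $t$,
\begin{equation}\label{ode}
\Big(\frac1K-C\sqrt t\Big)E\le\Big(\frac1{2q}+C\sqrt t\Big)tE'+Ct^5(1+E_0').
\end{equation}
Suppose that $K<q$, and choose $2<\mu<\min\{3,2q/K\}$. For small $t$, \eqref{ode} gives $\mu E\le tE'+Ct^5(1+E_0')$. Hence $(t^{-\mu}E)'\ge-C(1+E_0')$, and so $E(t)=O(t^\mu)$.

On the other hand, $F$ is continuous and non-constant on the central segment. So there is $a>0$ such that $\int_{-1/2}^{1/2}|F_z|\,dz\ge a$ on almost every vertical line near the axis. By H\"older's inequality $E(t)\ge\pi a^3t^2$ for small $t$. This contradicts $\mu>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The bound for $K_I$ was proved in \S\ref{inner}, and the bound for $K_O$ is trivial if $q=1$. Otherwise, make M\"obius changes of coordinates so that an axis of order $q$ lies in the $z$-axis and $f$ is defined and finite near $\overline Q$. Then $f=F\circ w_q$, where $F\in W^{1,3}(Q;\R^3)$ is continuous. By discreteness, $F$ is non-constant on the central segment. Define $\lambda$ by $\lambda\circ w_q=|Df|$. Since $J_f=q\,J_F\circ w_q$, Proposition \ref{outer} applies with $K=K_O(f)$.
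\end{proof}

\begin{rem}\label{wedge}
Let $f$ map the wedge $0<\theta<\alpha\le\pi$ quasiconformally onto a half-space, and put $q=\pi/\alpha$. The map extends to a homeomorphism of the closures \cite{gv}. Near a point of the edge with finite image, put $F(r,\Theta,z)=f(r,\Theta/q,z)$ for $0\le\Theta\le\pi$, and extend $F$ by reflection. Proposition \ref{outer} gives $K_O(f)\ge\pi/\alpha$. Equality holds for $(r,\theta,z)\mapsto(r,q\theta,qz)$.
\end{rem}

\section{Higher Dimensions}

\begin{proof}[Proof of Theorem \ref{high}]
The lower bound is in \S\ref{inner}. Suppose that $m=m(G)<\infty$, and let $Y$ be the set of points whose stabilizer has order greater than $m$. If $y\ne x$ is close to $x$, the stabilizer of $y$ also fixes $x$, and hence fixes a geodesic. So $Y$ is closed and discrete.

Choose an invariant, locally finite family of disjoint closed balls $B_x$ centred at the points $x\in Y$. Identify each $B_x$ conformally with the Euclidean unit ball, with $x$ at the origin. Give $M_0=\Hy^n\setminus\bigcup\operatorname{int}B_x$ an invariant metric, conformal to the hyperbolic one, that equals the cylindrical metric $|dy|^2/|y|^2$ near each $\partial B_x$. The group $G\times\mathbb Z_2$ acts by isometries on the double of $M_0$, with stabilizers of order at most $2m$. (If $Y$ is empty, just use $G$ and $\Hy^n$.)

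We apply Proposition \ref{tri} to this action, with a small $\eta=\eta(n,m)$ and a gauge $h\le1$ that is equal to a constant $h_x$ on each $\partial B_x$. To obtain such a gauge, take an invariant, locally finite family of disjoint two-sided collars $V_x$ of the spheres $\partial B_x$, of widths $b_x$. Start with a gauge $h_1\le\min\{h_0,1\}$ such that $h_1\le b_x/100$ on $V_x$. On $V_x$, replace it by
\[\min\big\{h_1,\ \min\nolimits_{V_x}h_1+d(\cdot,\partial B_x)/100\big\}.\]
The spheres $\partial B_x$ form the fixed set of the doubling involution. So they, and $M_0$, are subcomplexes.

Fix a regular simplex $\Delta=[v_0,\dots,v_n]\subset\R^n$ with $v_n=0$. Subdivide $M_0$ barycentrically, send the barycentre of each $k$-simplex to $v_k$, and extend affinely. The resulting map $F:M_0\to\Delta$ is invariant. It takes each $n$-simplex of the subdivision homeomorphically onto $\Delta$, with dilatations at most $C(n,m)$. It takes each $(n-1)$-simplex $\tau\subset\partial B_x$ onto $\Delta'=[v_0,\dots,v_{n-1}]$, with singular values comparable to $1/h_x$.

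Extend $F$ to $B_x$ by
\[F(t\xi)=t^{1/h_x}F(\xi),\qquad\xi\in\partial B_x,\quad0\le t\le1 .\]
On the cone over $\tau$, in the conformal coordinates $(\xi,\log t)$, this is the composition of two maps. The first is $(\xi,\log t)\mapsto(F(\xi),h_x^{-1}\log t)$, all of whose singular values are comparable to $1/h_x$. The second is the fixed quasiconformal map $(y,a)\mapsto e^ay$ of $\Delta'\times(-\infty,0]$ onto $\Delta\setminus\{0\}$. So $F$ maps each cone homeomorphically onto $\Delta$, with dilatations at most $C(n,m)$.

The map $F$ is locally Lipschitz because $h_x\le1$. Lemma \ref{alex}, applied to the simplices of $M_0$ and these cones, gives the required automorphic mapping.
\end{proof}

\section{Appendix -- Proof of Lemma \ref{curve}}

By homogeneity we may assume that $\av\lambda=1$. Then $u$ is a closed curve of length at most $2\pi$ with mean zero, so $|u|\le\pi$. Also $|\av v|\le1$. The isoperimetric inequality, applied to the projection of $u$ along $\av v$, gives $\av{\det(u,u',\av v)}\le1$. Since $\det(u,u',v)\le|u|\lambda^2$, it remains to prove that
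\begin{equation}\label{goal}
2\av{|u|\lambda^2}\le3\av{\lambda^3}-1 .
\end{equation}

We claim that, for $0\le t\le3.2$ and $\lambda\ge0$,
\[H(t,\lambda):=t^2-\lambda^2+3\lambda^3-3\lambda+2-2t\lambda^2\ge0 .\]
For $\lambda\le2$ this follows from the identity
\[H(t,\lambda)=(t-\lambda^2)^2+(\lambda-1)^2(2-\lambda)(\lambda+1).\]
For $\lambda\ge2$, $H$ is decreasing in $t$ on $[0,3.2]$, so
\[H(t,\lambda)\ge3\lambda^3-7.4\lambda^2-3\lambda+12.24 .\]
The right side equals $0.64$ at $\lambda=2$ and is increasing for $\lambda\ge2$. This proves the claim.

Now put $t=|u|$ and take means. Wirtinger's inequality gives $\av{|u|^2}\le\av{\lambda^2}$, and \eqref{goal} follows. \qed

\end{document}
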